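# The Second Sound Spectrum of a Trapped Bose Gas in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the second sound spectrum of a harmonically trapped Bose gas analytically from the linearized Landau equations, with proved error bounds. With Lee–Yang thermodynamics and a trap of any anisotropy, the frequencies tend as $T\to T_c$ to the zero-temperature Stringari frequencies divided by $\sqrt{(1+x)(1+2x)}$, where $x\simeq6.10\,a/\lambda_T$. In a spherical trap we find every second sound frequency to first order in $a/\lambda_T$, at any fixed $T/T_c<1$. The out-of-phase dipole mode lies below the trap frequency, contrary to both the numerical solution of the same model and the rigid-displacement estimate. The limit at $T_c$ extends to general equations of state.

Shenoy and Ho (SH) [1] solved the two-fluid equations numerically for a dilute Bose gas in a spherical trap. They reported that all sound frequencies exceed the trap frequency $\omega_T$. Zaremba, Griffin and Nikuni [2], using equations that conserve the two components separately, found instead a dipole mode below $\omega_T$ near $T_c$.

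Later work has relied mainly on trial displacement fields [3] and on numerical solutions for Fermi gases in spherical traps [4,5]. Taylor *et al.* [5] also solved a decoupled equation for the $\ell=0$ modes as $T\to0$, and estimated how the frequencies scale near $T_c$. Very elongated traps admit a one-dimensional reduction, but a 2022 review [6] notes that no converged solution is available for a general axially symmetric trap.

Here we treat the coupled equations directly, including the whole normal cloud. Second sound in a uniform dilute gas is known to continue the Bogoliubov mode [7], so Stringari's condensate modes [8] are a natural starting point. We determine how the normal fluid shifts their frequencies and bound the remainder. Like SH, we use the local density approximation and omit dissipation.

**Linearized Hydrodynamics:** We set $M=k_B=1$ and take $\phi=\frac12\sum_i\omega_i^2r_i^2$. Equilibrium quantities are functions of $T$ and $\mu=\mu_0-\phi$. The subscripts $\mu$, $T$ and $r$ denote derivatives. The superfluid fills an ellipsoid, the *core*, where $V\equiv\mu-\mu_c=V_0-\phi>0$.

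Let $\sigma=s/n$, $\eta=\delta\mu$, $\theta=\delta T$ and $p=\delta P/n=\eta+\sigma\theta$. The Landau equations are

$$\dot{\bf v}_s=-\nabla\eta,\qquad \dot{\bf v}_n=-{\bf F}\equiv-\nabla\eta-\frac{s}{n_n}\nabla\theta,$$

$$\delta\dot n=-\nabla\cdot(n_s{\bf v}_s+n_n{\bf v}_n),\qquad\delta\dot s=-\nabla\cdot(s{\bf v}_n).$$

A mode $u=(p,\theta)$ therefore satisfies $Q(u,u')=\omega^2B(u,u')$ for all fields $u'$, where the bilinear forms are given by

$$Q(u)=\int n_s|\nabla\eta|^2+n_n|{\bf F}|^2=\int n|{\bf G}|^2+D|\nabla\theta|^2,\tag{1}$$

$$B(u)=\int n_\mu\eta^2+2s_\mu\eta\theta+s_T\theta^2=\int n_\mu p^2+2n\sigma_\mu p\theta+C\theta^2.\tag{2}$$

Here ${\bf G}=\nabla p-\theta\nabla\sigma$, $D=s^2/n_n-s^2/n$, and $C=\sigma^2n_\mu-2\sigma s_\mu+s_T=nc_P/T$. Varying $p'$ and $\theta'$ gives the two wave equations of SH.

We admit all fields with $p\in H^1_{\rm loc}(\mathbb R^3)$, $\theta\in H^1_{\rm loc}({\rm core})$ and $Q+B<\infty$. Then $Q$ is closed and defines a self-adjoint operator $L$ in the scalar product $B$.

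Requiring smoothness across the interface gives the same operator, because smooth compactly supported fields are dense. To see this, first cut off at infinity. On bounded sets $Q+B$ is equivalent to $\|p\|_{H^1}^2+\int(\theta^2+D|\nabla\theta|^2)$. One can then dilate the core part of $\theta$ slightly past the interface and mollify, since only the $L^2$ norm of $\theta$ counts outside. No separate matching condition on $\delta T$ is needed, and identities may be checked on smooth fields.

**Thermodynamics:** We use the Lee–Yang free energy [9], as SH do. Let $g=4\pi\hbar^2a$, let $\lambda_T$ be the thermal wavelength, and put $n_c=g_{3/2}(1)\lambda_T^{-3}$. In the core the free energy density is

$$-Tg_{5/2}(1)\lambda_T^{-3}+\tfrac g2(n^2+2nn_c-n_c^2),$$

with $n_n=n_c$ and $gn_s=V$. Define $\sigma_c=\frac52g_{5/2}(1)/g_{3/2}(1)$, $c^2=\frac23\sigma_cT$, and

$$x=\frac{gn_c}{c^2}=\frac65\frac{g_{3/2}^2(1)}{g_{5/2}(1)}\frac a{\lambda_T},\qquad y=\frac V{c^2},\qquad y_0=\frac{V_0}{c^2},\qquad A=(1+x)(1+2x).$$

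We assume $x\le1$ and $y_0\le\frac12$. This contains the model's range of validity, since $a\lambda_T^2n\ll1$ means $x+y_0\ll1$.

Differentiation gives $s=\sigma_cn_c(1-y)$, $gn_\mu=1$, $gs_\mu=-\sigma_cx$ and $gs_T=\sigma_c^2(x+2x^2-xy/3)$. Put $\tau=\sigma_c\theta$ and $q=\eta+\tau$, so that $q=p$ on the interface. The core parts of (1) and (2) become

$$gQ_{\rm in}=\int V|\nabla\eta|^2+c^2x|{\bf F}|^2,\qquad{\bf F}=(1-y)\nabla q+y\nabla\eta,\tag{3}$$

$$\begin{aligned}gB_{\rm in}&=\int(\eta-x\tau)^2+x(1+x-y/3)\tau^2\\&=\int A\eta^2-4x(1+x)\eta q+x(1+2x)q^2-\tfrac13xy\tau^2.\end{aligned}\tag{4}$$

Outside the core the free energy density is that of the ideal gas plus $gn^2$, and the fugacity obeys $T\ln z=\mu-2gn$. Since $T\propto n^{2/3}$ on adiabats,

$$B_{\rm out}=\int\frac{np^2}{c_S^2}+C(\theta-\Theta p)^2,\qquad c_S^2=\frac{5Tg_{5/2}(z)}{3g_{3/2}(z)}+2gn,\qquad\Theta=\frac{2T}{3c_S^2}.\tag{5}$$

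Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the quantum numbers, but not on $x$, $y_0$ or $T$. Thus $c_S\asymp c$ and $\Theta\asymp1$. Comparing (5) with (2), and using the equation for $z$, we have outside the core

$$n\sigma_\mu=-\Theta C,\qquad n_\mu=\frac n{c_S^2}+\Theta^2C\le\frac1{2g},\qquad\lambda_T^{-3}e^{-\phi/T}\le n\le n_c.\tag{6}$$

In a spherical trap we set $\omega_T=1$. The core radius then satisfies $r_*^2=2c^2y_0\le c^2$. For $t\ge r\ge r_*$, Eq. (6) implies

$$|\sigma_r|\lesssim|n_r|/n,\qquad n(t)\le n(r)\,e^{-{\rm const}\,(t^2-r^2)/c^2}.\tag{7}$$

In particular, on $[r_*,2c]$ we have $n\asymp n_c$ and $\int|\sigma_r|\,dr\lesssim1$.

**Analytic Method:** We construct explicit fields and bound their residuals. Three facts are needed. Below, $\|\cdot\|$ is the $L^2$ norm on the core.

(i) *Spectral lines.* Call $u$ a *line at $\lambda>0$ of width $\delta$* if, for all $u'$,

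$$|(Q-\lambda B)(u,u')|\le\delta\sqrt{\lambda B(u)}\,\sqrt{Q(u')+\lambda B(u')}.$$

Let $\rho$ be the normalized spectral measure of $u$. Choosing $u'=(L-\lambda)(L+\lambda)^{-1}u$ gives

$$\int\frac{(\omega^2-\lambda)^2}{\lambda(\omega^2+\lambda)}\,d\rho\le\delta^2.$$

Hence the exact spectrum contains a point with $|\omega^2/\lambda-1|\le\sqrt2\,\delta+\delta^2$. Moreover, a cloud prepared in the state $u$ has spectral weight at most $(2+t)\delta^2/t^2$ outside $|\omega^2/\lambda-1|<t$. This second statement remains informative even if the normal cloud has a dense spectrum.

(ii) *A bound on the core fields.* In a sector $\ell$ of a spherical trap, let $E^2=g(Q+B)(u)$. Then

$$\|\eta\|\lesssim E,\qquad\|q\|\lesssim\sqrt{y_0/x}\;E.\tag{8}$$

The first bound follows from (4). For the second, use $\|q\|\lesssim r_*\|\nabla q\|+r_*^{3/2}|p(r_*)|$, where $p(r)$ is the radial amplitude. Equation (3) gives $\|\nabla q\|\lesssim E/(c\sqrt x)$, which handles the first term.

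Outside the core, $p_r-\Theta\sigma_rp=G^{\rm rad}+\sigma_r(\theta-\Theta p)$. The integrating factor of this equation is $\asymp1$ on $[r_*,2c]$. On that interval, (6) and $n_\mu=|n_r|/r$ give

$$\int\frac{dr}{nr^2}\lesssim\frac1{n_cr_*},\qquad\int\frac{\sigma_r^2\,dr}{Cr^2}\le\int\frac{|n_r|\,dr}{n^2r}\lesssim\frac1{n_cr_*}.$$

By (5), $p^2\lesssim B/(n_cc)$ at some point of $[c,2c]$. Integrating inward from that point and using Cauchy–Schwarz gives $p(r_*)^2\lesssim(Q+B)/(n_cr_*)=E^2/(c^2xr_*)$. This proves (8).

(iii) *In each sector of a spherical trap, the nonzero spectrum is discrete.* Lines there therefore locate true normal modes.

Fix all parameters. Suppose that $\lambda>0$, $B(u_j)=1$, $u_j\rightharpoonup0$ and $(L-\lambda)u_j\to0$. Then $Q(u_j)$ is bounded, so $p_j\to0$ in $L^2_{\rm loc}$. Also $\|\theta_j\|\to0$, because $D$ is comparable to $V$ and Eq. (9) below has discrete spectrum.

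Outside the core put $Z=r^2nG^{\rm rad}$. Up to vanishing errors,

$$r^{-2}Z_r=\ell(\ell+1)np/r^2-\lambda\,\delta n,\qquad\lambda C(\theta-\Theta p)=-n\sigma_rG^{\rm rad}.$$

Since $n_\mu/n$ is bounded, $Z$ and $Z_r$ are bounded in $L^2(w\,dr)$, where $w=1/(nr^2)$. Integration by parts bounds $\int_R^\infty Z^2w_r\,dr$. As $w_r/w\to\infty$, the tails of $Z$ are uniformly small, so $Z\to0$ strongly. The angular part of $\int_{\rm out}n|{\bf G}|^2$ carries a factor $r^{-2}$ and also tends to zero.

The second equation now gives $\theta_j\to0$ on bounded sets. Finally, test $(L-\lambda)u_j$ against $u_j$ times a cutoff that vanishes near the core and equals 1 far away. This gives $B(u_j)\to0$, a contradiction.

**Main Results:** Stringari's equation [8] on the core is

$$-\nabla\cdot(V\nabla\psi_j)=\Omega_j^2\psi_j,\qquad\|\psi_j\|=1.\tag{9}$$

The operator is symmetric and does not raise the degree of a polynomial, so it has a complete set of polynomial eigenfunctions. The $\Omega_j$ depend only on the trap frequencies. In a spherical trap, $\Omega^2=2k^2+2k\ell+3k+\ell$, where $k$ counts radial nodes. We omit the constant solution.

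**(A) Arbitrary anisotropy.** Let $u_j$ have $\eta=\psi_j$ and $q=0$ in the core, and let it vanish outside.

**(1)** *For every trap and every $j$, $u_j$ is a line of width $6\sqrt{xy_0}$ at*

$$\omega^2=\lambda_j\equiv\frac{\Omega_j^2}{(1+x)(1+2x)}.\tag{10}$$

**(2)** *Conversely, suppose the superflow carries a fraction $\mathcal F>0$ of the kinetic energy of an exact mode of frequency $\omega>0$. Then, for some $j$,*

$$\frac{|\omega^2-\lambda_j|}{\omega^2+\lambda_j}\le6\sqrt{xy_0/\mathcal F}.$$

Since $y_0\to0$ at $T_c$, Eq. (10) is the exact and complete limiting second sound spectrum.

*Proof.* For an arbitrary field $u$, let $a_j$, $\alpha_j$ and $\beta_j$ be the components of

$$\sqrt V\,\nabla\eta,\qquad x\sqrt V\,{\bf F},\qquad\frac{2x}{1+2x}\sqrt V\,\nabla q$$

along the orthonormal fields $\sqrt V\nabla\psi_j/\Omega_j$. Let $\gamma_j=\frac x3\int y\psi_j\tau$. Equations (3), (4) and (9) give exactly

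$$gQ(u_j,u)=\Omega_j(a_j+\alpha_j),\qquad gB(u_j,u)=\frac A{\Omega_j}(a_j-\beta_j)+\gamma_j.\tag{11}$$

Put $\epsilon=\sqrt{xy_0}$ and use $\nabla q=({\bf F}-y\nabla\eta)/(1-y)$. Bessel's inequality bounds the $\ell^2$ norms of these sequences:

$$|\alpha|+|\beta|\le5\epsilon\|c\sqrt x\,{\bf F}\|+4\epsilon^2\|\sqrt V\nabla\eta\|\le\epsilon\sqrt{33\,gQ(u)},\qquad|\gamma|\le\epsilon\sqrt{gB(u)/15}.$$

By (11), $g(Q-\lambda_jB)(u_j,u)=\Omega_j(\alpha_j+\beta_j)-\lambda_j\gamma_j$. Since $A\ge5x$, we also have $\lambda_jgB(u_j)\ge\frac{29}{30}\Omega_j^2$. Statement (1) follows because $\frac{30}{29}(33+\frac1{15})<36$.

If $u$ is an exact mode, (11) gives

$$\frac{|\omega^2-\lambda_j|}{\omega^2+\lambda_j}|a_j|\le|\alpha_j|+|\beta_j|+\tfrac12\omega|\gamma_j|.$$

The right side has $\ell^2$ norm less than $6\epsilon\sqrt{gQ(u)}$, while $\sum a_j^2=\mathcal F\,gQ(u)$. This proves (2). ∎

**(3)** *General equations of state.* Fix $T$. Suppose that, near $\mu_c$, $n$ and $s$ are continuous and the Hessian of $P(\mu,T)$ is bounded and uniformly positive definite. Suppose also that $C\to C_c$ and $n_s\sim n_1V^\nu$ as $V\downarrow0$, with $0<\nu\le1$. Let $\Omega_\nu^2>0$ be an eigenvalue of

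$$-\nabla\cdot(V_0^{1-\nu}V^\nu\nabla\psi)=\Omega_\nu^2\psi$$

with the natural boundary condition. It depends only on $\nu$ and the trap. *As $V_0\to0$, there is a line of vanishing width at*

$$\omega^2=\lambda=\frac{\sigma^2(\mu_c)\,n_1}{C_c}\,V_0^{\nu-1}\,\Omega_\nu^2.\tag{12}$$

The exponent was estimated in Ref. [5], and the prefactor corresponds to the isobaric second sound velocity of a uniform gas [7]. Equation (12) fixes the amplitude and shows that the frequency ratios are universal.

*Proof.* Take $p=0$, with $\theta=\psi$ in the core and $\theta=0$ outside. Replacing $D$ and $C$ by their leading forms contributes $o(1)$ to the width. The rest of the residual is

$$-\int n\psi\,\nabla\sigma\cdot{\bf G}'-\lambda\int n\sigma_\mu\psi p'.$$

In the core, $\nabla\sigma=O(\sqrt{V_0})$. Hölder's inequality and Sobolev's inequality on a fixed ball give $\|p'\|\le|{\rm core}|^{1/3}\|p'\|_{L^6}=O(\sqrt{V_0})\sqrt{(Q+B)(u')}$. Since $\lambda$ is bounded below, these terms add $O(\sqrt{\lambda V_0})=O(V_0^{\nu/2})$ to the width. ∎

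**(B) An exact threshold in a spherical trap.** For $\ell\ge1$ let $\chi=r^\ell Y_{\ell m}$, with $Y_{\ell m}$ real. The field $e$ with $p=\chi$ and $\theta=0$ is the known surface mode at $\omega^2=\ell$ [1,10]. Denote division by $\chi$ with a hat. Put $\langle\cdot\rangle=\int(\cdot)\,r^{2\ell+2}dr$ and $J=\hat p_r-\hat\theta\sigma_r$.

For any coefficient $h(\mu)$ we have $-\nabla\cdot(h\nabla\chi)=\ell h_\mu\chi$. Jacobi's substitution therefore gives $\int h|\nabla(\chi f)|^2=\langle hf_r^2+\ell h_\mu f^2\rangle$. Apply this with $h=n$ and then with $h=D$, and use $\sigma_r=-r\sigma_\mu$ in the cross term of (1). For any equation of state, the result is

$$\begin{aligned}(Q-\ell B)(u)&=\langle nJ^2\rangle+\int D|\nabla\theta|^2-\ell C\theta^2\\&=\langle nJ^2+D\hat\theta_r^2-\ell W\hat\theta^2\rangle,\end{aligned}\tag{13}$$

where $W=C-D_\mu=s_T-(s^2/n_n)_\mu$. In the Lee–Yang core,

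$$\frac{gD}{\sigma_c^2}=\frac{xV(1-y)^2}{x+y},\qquad\frac{gW}{\sigma_c^2}=x\Big(3+2x-\frac{7y}3\Big)>0.\tag{14}$$

**(1)** *Every sector $\ell\ge1$ has infinitely many modes below $\omega_T$.*

Take any $\theta$ of compact support outside the core, and choose $p$ so that $J=0$. Then (13) is negative, so the spectral subspace of $[0,\ell)$ has infinite dimension. By (1) and (6), $Q(u)=0$ forces $u=0$ when $\ell\ge1$. By (iii), the eigenvalues must accumulate at zero.

These are buoyancy waves, known above $T_c$ [11] and analogous to stellar $g$ modes [12]. They do not appear in the spectrum of SH.

**(2)** *The surface mode is the only mode of its sector at $\omega^2=\ell$ whenever*

$$(2\ell+5)(1-y_0)^2>\ell(3+2x)(x+y_0).\tag{15}$$

*In this range, no other branch can cross $\sqrt\ell\,\omega_T$.*

For a mode at $\omega^2=\ell$, varying $\hat p$ in (13) shows that $nr^{2\ell+2}J$ is constant. Finite energy at the origin forces $J=0$. Hence $\theta=0$ outside the core, and $\hat\theta$ lies in the kernel of the form $\langle D\hat\theta_r^2-\ell W\hat\theta^2\rangle_{\rm in}$.

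By (14), this form is negative on constants. When $\langle\hat\theta\rangle_{\rm in}=0$, the gap between $k=0$ and $k=1$ in (9) gives $\langle V\hat\theta_r^2\rangle_{\rm in}\ge(2\ell+5)\langle\hat\theta^2\rangle_{\rm in}$. Under (15), the form is thus positive definite on a subspace of codimension one. A nonzero kernel vector and the constants would span a plane on which it is nonpositive, which is impossible. So $\theta=0$ and $u\propto e$.

**(C) Temperature dependence in a spherical trap.** Let $N_0$ be the number of condensed atoms, and let $xy_0$ be sufficiently small.

**(1)** *For $k\ge1$ there is a mode with*

$$\omega^2=\frac{\Omega^2+xy_0\Gamma}{A}+O(x^{1/2}y_0^{3/2}),\tag{16}$$

$$\Gamma=1+\Big[\Omega^2\Big(1+\frac1{3A}\Big)-\frac52\Big]\bar y-\frac{4\kappa^2\Omega^4}\Pi .$$

Here $\kappa=(3+2x)/(1+2x)$, $\Pi=(4k+2\ell+1)(4k+2\ell+5)$ and $\bar y=\frac12[1-(2\ell+1)^2/\Pi]$. The term in $\Gamma$ gives the exact slope in $y_0$ at the transition.

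**(2)** *For $k=0$ and $\ell\ge1$, suppose $(1+x)^2N_0/N\le f_*<1$. There is a mode with*

$$\omega^2=\ell\,\frac{1-(1+x)^2f_\ell}{A-(1+x)^2f_\ell}+O(xy_0+x^{1/2}y_0^{3/2}),\qquad f_\ell=\frac{\int n_sr^{2\ell}dr}{\int nr^{2\ell}dr}.\tag{17}$$

The constant may depend on $f_*$. Since $n_s/n$ decreases outward, $f_\ell\le f_1=N_0/N$.

**(3)** *Uniformly for $N_0/N$ bounded away from 1, as $x\to0$,*

$$\frac{\omega_{k\ell}^2}{\omega_T^2}=(2k^2+2k\ell+3k+\ell)\Big[1-3x\Big(1+\delta_{k0}\delta_{\ell1}\frac{N_0}{N-N_0}\Big)\Big]+O(x^{11/10}).\tag{18}$$

*Proof of (1).* Consider a field that vanishes outside the core and has $q=q_r=0$ at $r_*$. Integrating (3) and (4) by parts gives $g(Q-\lambda B)(u,u')=\int(R_1\eta'+R_2q')$, where

$$\begin{aligned}R_1&=-\nabla\cdot(V\nabla\eta+xV{\bf F})-\lambda\,[A\eta-2x(1+x)q+xy\tau/3],\\R_2&=-c^2x\,\nabla\cdot[(1-y){\bf F}]+\lambda x\,[2(1+x)\eta-(1+2x)q+y\tau/3].\end{aligned}$$

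Let $\psi$ be the solution $(k,\ell)$ of (9). Take $q$ to be the Newtonian potential solving $c^2\nabla^2q=\kappa\Omega^2\psi$. Since $\psi$ is orthogonal to $r^\ell Y_{\ell m}$, this potential vanishes outside the core, so both conditions at $r_*$ hold. Inside, $q$ is a polynomial of norm $O(y_0)$.

Take $\eta=\psi+\eta_1$, with a polynomial $\eta_1=O(xy_0)$ to be chosen, and let $\lambda=(\Omega^2+xy_0\Gamma)/A$. On polynomials of fixed degree, $c^2\nabla^2=O(1/y_0)$. The leading terms of $R_2$ cancel because $\kappa=1+2/(1+2x)$, leaving $\|R_2\|=O(xy_0)$. Also,

$$R_1=-\nabla\cdot(V\nabla\eta_1)-\Omega^2\eta_1+x(\Phi-y_0\Gamma\psi)+O(xy_0^2),$$

$$\Phi=-\nabla\cdot[V(\nabla q+y\nabla\psi)]+\frac{\Omega^2}A\Big[2(1+x)q+\frac{y\psi}3\Big].$$

The polynomial $\Phi$ is $O(y_0)$, and

$$\int\psi\Phi=\kappa\Omega^2\int\psi q+\int yV|\nabla\psi|^2+\frac{\Omega^2}{3A}\int y\psi^2.$$

The three integrals are evaluated as follows.

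- The radial part of $\psi$ is proportional to $r^\ell P_k^{(0,\ell+1/2)}(2r^2/r_*^2-1)$. The Jacobi recurrence gives $\int y\psi^2=y_0\bar y$.
- Integration by parts, with $\nabla\cdot(V\nabla y)=2y_0-5y$, gives $\int yV|\nabla\psi|^2=y_0[1+(\Omega^2-\frac52)\bar y]$.
- At wave number $t/r_*$, the Fourier transform of $\psi$ is proportional to the Bessel function expression $t^{-3/2}J_d(t)$, with $d=2k+\ell+\frac32$. We have $\int_0^\infty J_d^2t^{-1}dt=1/(2d)$ and $\int_0^\infty J_d^2t^{-3}dt=1/[4d(d^2-1)]$. Hence $\int\psi q=-4\kappa\Omega^2y_0/\Pi$.

Together these give $\int\psi\Phi=y_0\Gamma$. Since $\Omega^2$ is simple in its sector, $\eta_1$ can be chosen to cancel the explicit terms of $R_1$. By (8), the resulting line has width $O(xy_0^2+xy_0\sqrt{y_0/x})$. Facts (i) and (iii) now give (16). ∎

*Proof of (2).* Here the normal cloud also moves. Let $u_0$ have $\eta=\chi$ and $q=0$ in the core and vanish outside. Put

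$$b=(1+x)f_\ell,\qquad\Delta=\frac{\ell(A-1)}{A-(1+x)b},\qquad K=\Delta(1+x-b),\qquad m_0=\langle1\rangle_{\rm in}.$$

Both $\Delta$ and $K$ are $O(x)$, and $\lambda=\ell-\Delta$ is the main term of (17). Integration by parts shows that $f_\ell=m_0/gB(e)$. Therefore $\Delta b\,gB_{\rm out}(e)=Km_0$.

Write $\simeq$ for equality up to terms $\langle h_1\hat\eta'+h_2\hat q'\rangle_{\rm in}$ with $|h_i|\lesssim xy_0$. Equations (4), (13) and (14) give

$$g(Q-\lambda B)(u_0-be,u')\simeq K\langle\hat q'\rangle_{\rm in}-\Delta b\,gB_{\rm out}(e,u').\tag{19}$$

The coefficient of $\hat\eta'$ has cancelled by the choice of $\Delta$.

To remove the outer term, define a field $v$ for $r>r_*$ by

$$nr^{2\ell+2}J=\int_r^\infty n_\mu t^{2\ell+2}dt,\qquad\ell\hat\theta=\Theta(1-rJ),\qquad\hat p_r=J+\hat\theta\sigma_r,\qquad\hat p(c)=0.$$

Substitution, using (6), shows that

$$\langle nJJ'-\ell C\hat\theta\hat\theta'\rangle_{\rm out}=B_{\rm out}(e,u')-\hat p'(r_*)B_{\rm out}(e).\tag{20}$$

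An integration by parts and (7) give $rJ\lesssim1+(c/r)^{2\ell+1}$. By (6) and (7), $|\hat p|+|\hat\theta|$ is then $\lesssim(c/r)^{2\ell+1}$ for $r\le c$, and $\lesssim(r/c)^2$ for $r\ge c$. So $v$ has finite energy. Using $gn_\mu\le\frac12$ for $r\le c$ and Gaussian decay beyond, we get $gB_{\rm out}(v)\lesssim(c/r_*)^{4\ell+2}m_0$.

The shell $[c,2c]$ alone gives $gB(e)\gtrsim xc^{2\ell+3}$. Hence

$$f_\ell\lesssim y_0^{\ell+3/2}/x,\qquad\Delta b\lesssim y_0(r_*/c)^{2\ell+1}.\tag{21}$$

Define $u_1=\Delta b\,v$ outside the core. Inside, give it $\hat\eta=0$ and

$$\hat q=\Delta b\,\hat p^{(v)}(r_*)-\frac{Ky}{(2\ell+3)x}=O(y_0).$$

Its pressure is continuous at $r_*$, and $gB_{\rm out}(u_1)\lesssim y_0^2m_0$.

Now let $U=u_0-be+u_1$. By (20), the outer part of (13) for $u_1$ converts the right side of (19) into

$$K[\langle\hat q'\rangle_{\rm in}-m_0\hat q'(r_*)]=-\frac K{2\ell+3}\langle r\hat q_r'\rangle_{\rm in}.$$

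The core gradient terms of (13) have the form (3), with radial derivatives of the hatted fields. For $u_1$ they contribute

$$\frac K{2\ell+3}\big\langle r(1-y)[(1-y)\hat q_r'+y\hat\eta_r']\big\rangle_{\rm in}.$$

The sum of the last two expressions carries a factor $y$, which vanishes at $r_*$. Integration by parts shows that it is $\simeq0$. The remaining core terms of $u_1$ are also $\simeq0$. The only term left is $\Delta gB_{\rm out}(u_1,u')\lesssim xy_0\sqrt{m_0}\,E'$, where $E'^2=g(Q+B)(u')$.

Finally, the first form of (4) gives $gB(U)\ge[1+x-b-O(xy_0)]^2m_0\gtrsim m_0$. By (8), $U$ is a line of width $O(xy_0+x^{1/2}y_0^{3/2})$, and (17) follows. ∎

*Proof of (3).* We have $N_0\asymp V_0r_*^3/g$ and, by (6) and (7), $N-N_0\asymp n_cc^3$. Hence $N_0/(N-N_0)\asymp y_0^{5/2}/x$, so $y_0\lesssim x^{2/5}$. The errors in (16) and (17) are therefore $O(x^{11/10})$. By (21), $f_\ell\lesssim y_0$ for $\ell\ge2$. Expanding in $x$ gives (18). ∎

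**Comparison with earlier calculations and the JILA data:** SH take $10^6$ atoms of $^{87}$Rb with $a=58.2$ Å and $\omega_T/2\pi=200$ Hz. Their $T_c$ is $0.917$ times the ideal gas value. This gives $x=0.173$ and $A=1.58$ at $T_c$, and Eq. (10) yields the following limits.

| $(k,\ell)$ | $(0,1)$ | $(0,2)$ | $(1,0)$ | $(1,1)$ | $(1,2)$ |
|---|---|---|---|---|---|
| $\omega/\omega_T$ | 0.80 | 1.13 | 1.78 | 2.25 | 2.64 |

The dipole branch thus starts at $0.80\,\omega_T$. By (15), it cannot reach $\omega_T$ while $y_0\le0.45$. Second sound in the SH model is therefore not bounded below by the trap frequency.

We have not established the cause of the discrepancy. One candidate is the matching of $\delta T$ on a grid at the interface, where $\int dr/D$ diverges only logarithmically. The surface modes that SH used as a test have $\delta T=0$ and cannot detect such an error.

The rigid-displacement ansatz [3] can be evaluated in the same model. Since $(\partial\mu/\partial n)_s=g[1+x/(1+x-y/3)]$, it adds a spring of constant $xN_0\omega_T^2$ between the two fluids, to leading order. The resulting dipole shift of $\omega^2/\omega_T^2$ is $+xN/(N-N_0)$, whereas (18) gives $-3xN/(N-N_0)$. The ansatz has the wrong sign because it excludes the local backflow of the normal fluid. Our sign agrees with that found near $T_c$ in the different model of Ref. [2].

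For the JILA trap [13], with $\omega_z=\sqrt8\,\omega_\perp$, Eq. (10) gives $1.80\,\omega_\perp/\sqrt A$ for the lower $m=0$ shape oscillation and $1.41\,\omega_\perp/\sqrt A$ for $m=2$. The observed $m=0$ frequency approaches $2\omega_\perp$ near $T_c$, so the model does not support identifying it as second sound. Those clouds were also far too small to be hydrodynamic [14].

Our results have three limitations.

- We have not computed first sound frequencies beyond the surface modes.
- For anisotropic traps, the error bound resolves the factor $A$ only when $y_0\ll x$.
- The Lee–Yang free energy omits a nonanalytic term proportional to $T(gn_s)^{3/2}$, as well as critical fluctuations. Both matter in a real gas at small $y$, so the factor $A$ and the shift $-3x$ are properties of that model. Equations (12) and (13) do not depend on it and can be used with a measured equation of state.
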